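\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\conv}{conv}

\title{The exponent of weak $\eps$-nets is linear\\ in the Radon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that compact separable convexity spaces with Radon number $r$ have weak $\eps$-nets of size $(1/\eps)^{r-2+o(1)}$, and that some of them require $\Omega_r\bigl((1/\eps)^{\lfloor r/2\rfloor-1}\bigr)$ points. The best previous exponents were $O(r^2\log r)$ from above and $\Omega(\sqrt r)$ from below. In terms of the shatter function of the half-spaces, our two exponents coincide. The upper bound combines chaining with a density increment. The lower bound comes from the subspaces of a finite vector space.
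\end{abstract}

\section{Introduction}

Let $C$ be a family of subsets of a domain $X$, and let $\mu$ be a distribution on $X$.\footnote{All sets that we measure are assumed to be measurable. Logarithms are in base $2$, unless written $\ln$.} A \emph{weak $\eps$-net} for $C$ over $\mu$ is a set $S\subseteq X$ that meets every $c\in C$ with $\mu(c)\ge\eps$. The notion goes back to Haussler and Welzl~\cite{HW}. The family $C$ \emph{has weak $\eps$-nets of size $\beta$} if every distribution admits such a net with at most $\beta$ points.

Moran and Yehudayoff~\cite{MY} proved that, for compact separable convexity spaces, $\beta$ can be taken finite for all $\eps$ exactly when the Radon number is finite. We study how fast $\beta$ grows as $\eps\to0$, and determine the worst-case exponent up to a factor of about two.

\subsubsection*{Weak nets}

For convex sets in $\R^d$, Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{ABFK} constructed weak nets of size $O_d(\eps^{-d-1})$. Chazelle et al.~\cite{CEGGSW} lowered the exponent to $d+o(1)$, and Matou\v{s}ek and Wagner~\cite{MW} gave another construction with this exponent. Rubin~\cite{Rubin2,Rubind} brought it down to about $d-1/2$. In the other direction, Bukh, Matou\v{s}ek and Nivasch~\cite{BMN} showed that $\Omega_d(\eps^{-1}\log^{d-1}(1/\eps))$ points may be needed. Recently Bhore, Browne and Zheng~\cite{BBZ} obtained the first lower bounds with exponent above $1$. Their exponent is $\sqrt{d/2}+O(1)$.

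\subsubsection*{Convexity spaces}

A \emph{convexity space} $(X,C)$ consists of a family $C\subseteq 2^X$ of \emph{convex sets} that contains $\emptyset$ and $X$ and is closed under arbitrary intersections. The smallest convex set containing $Y$ is denoted $\conv(Y)$. A \emph{half-space} is a convex set with a convex complement, and the space is \emph{separable} if every convex set is an intersection of half-spaces. The \emph{Radon number} is the least $r$ such that any $r$ points can be split into two parts whose hulls meet. For $\R^d$ it is $d+2$. A family is \emph{compact} if every subfamily with empty intersection has a finite subfamily with empty intersection. In particular, finite spaces are compact.

For separable spaces with Radon number $r$, the bound of Moran and Yehudayoff is
\[
(120r^2/\eps)^{4r^2\ln(1/\eps)}.
\]
Holmsen and Lee~\cite{HL}, building on Alon, Kalai, Matou\v{s}ek and Meshulam~\cite{AKMM}, obtained a polynomial bound that does not need separability, with an exponent that is super-exponential in $r$. Keller and Smorodinsky~\cite{KS} obtained the exponent $O(r^3)$ under a stronger separation axiom. The best bound we know of is due to Cho, Holmsen, Jung and Liu~\cite{CHJL}, who showed that finite point sets in separable spaces have weak $\eps$-nets of size
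\[
2(e/\eps)^{O(r^2\log r)}.
\]
The best lower bound on the exponent that we know of is the Euclidean one of~\cite{BBZ}, namely $\sqrt{r/2}+O(1)$.

\subsubsection*{Main results}

\begin{theorem}\label{thm:main}
Let $r\ge3$ be an integer.
\begin{enumerate}
\item There is $K=K(r)$ such that, for all $0<\eps\le1$, every compact separable convexity space with Radon number at most $r$ has weak $\eps$-nets of size at most
\[
(1/\eps)^{r-2}\cdot 2^{K(\log\log(4/\eps))^2}.
\]
\item For $r\ge4$ and $0<\eps\le1/4$, there are a finite separable convexity space with Radon number at most $r$ and a distribution on it over which every weak $\eps$-net has size at least
\[
\frac12\max\Bigl\{2,\frac1{4\eps}\Bigr\}^{\lfloor r/2\rfloor-1}.
\]
\end{enumerate}
\end{theorem}

The worst-case exponent therefore lies between $\lfloor r/2\rfloor-1$ and $r-2$. For $\R^d$ the upper exponent is $d$, so the exponent of Chazelle et al.\ follows from Radon's theorem and separation alone. We do not improve on Rubin's Euclidean bounds. The constant $K(r)$ is large, and the bound of~\cite{CHJL} remains better unless $\eps$ is small in terms of $r$.

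Item 2 is of interest even for fixed $\eps$. By~\cite{MY}, \emph{every} space with Radon number above $r$ needs $r/2$ points for $\eps=1/4$. Item 2 shows that \emph{some} spaces need $2^{\lfloor r/2\rfloor-2}$ points. For comparison, Matou\v{s}ek's lower bound~\cite{Mat} for constant $\eps$ in $\R^d$ is $2^{\Omega(\sqrt d)}$.

The two items are derived from Theorems~\ref{thm:upper} and~\ref{thm:lower} below. These are stated in terms of the shatter function of the half-spaces, and their exponents match.

\subsubsection*{Organization}

Section~\ref{sec:examples} gives two examples, and Sections~\ref{sec:ubintro} and~\ref{sec:lbintro} state and outline the two bounds. The proofs are in Sections~\ref{sec:ub} and~\ref{sec:lb}. Section~\ref{sec:ext} removes compactness for finitely supported distributions, and Section~\ref{sec:future} lists open questions.

\subsection{Some convexity spaces}\label{sec:examples}

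\noindent\textbf{Example 1 (convex lattice sets).}
Let $X=\Z^d$, and let the convex sets be the intersections of $\Z^d$ with convex subsets of $\R^d$. Weak nets for this space were obtained by B\'ar\'any and Matou\v{s}ek~\cite{BM}, and the general bound of~\cite{CHJL} gives the exponent $O(d^22^d)$. Although the Radon number is exponential in $d$, our method gives the exponent $d+o(1)$ (Corollary~\ref{cor:lattice}).

\medskip
\noindent\textbf{Example 2 (subspaces).}
Let $V=\F_q^{d+1}$, and let $X$ be the set of all nonzero linear subspaces of $V$, of all dimensions. For a subspace $U\subseteq V$, possibly zero, put
\[
b_U=\{W\in X: W\subseteq U\}.
\]
Let $C$ consist of all intersections of sets of the form $b_U$ or $X\setminus b_U$. These generators are half-spaces, so $(X,C)$ is a finite separable convexity space. This is the space behind the lower bound.

\subsection{Upper bound}\label{sec:ubintro}

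\subsubsection*{From Radon to Helly and the shatter function}

Let $B\subseteq 2^X$, and let $B^\cap$ be the family of intersections of subfamilies of $B$. The \emph{Helly number} of $B$ is the least $h$ such that every finite subfamily with empty intersection has at most $h$ members whose intersection is empty. The \emph{shatter function} $\pi_B(m)$ is the maximum of $|\{b\cap Y:b\in B\}|$ over all $Y\subseteq X$ with $|Y|\le m$. A set $Y$ is \emph{shattered} if all its subsets have the form $b\cap Y$, and the \emph{VC dimension} is the largest size of a shattered set.

\begin{lemma}\label{lem:radon}
In a convexity space with Radon number at most $r$, where $r\ge 3$, the convex sets have Helly number at most $r-1$, and the family $B$ of half-spaces satisfies $\pi_B(m)\le 2m^{r-2}$ for all $m\ge1$.
\end{lemma}

The first assertion is Levi's theorem~\cite{Levi}. The second slightly sharpens the bound on the VC dimension in~\cite{MY}; see Appendix~\ref{app}. In a separable space $C=B^\cap$, so item 1 of Theorem~\ref{thm:main} is the case $d=r-2$, $h=r-1$, $\kappa=2$ of the next theorem.

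\begin{theorem}\label{thm:upper}
Let $d,h,\kappa\ge1$. Let $B\subseteq2^X$ be a compact family with Helly number at most $h$ such that $\pi_B(m)\le\kappa m^d$ for all $m\ge1$. Then for all $0<\eps\le 1$, the family $B^\cap$ has weak $\eps$-nets of size at most
\[
(1/\eps)^{d}\cdot 2^{K(\log\log(4/\eps))^2},
\]
where $K$ depends only on $d,h,\kappa$.
\end{theorem}

If $B$ has VC dimension $v\ge1$, one may take $d=v$. The corresponding exponents are $4hv\ln(1/\eps)$ in~\cite{MY} and $O(vh\log h)$ in~\cite{CHJL}. The Helly number has to be bounded for weak nets of bounded size to be guaranteed~\cite{MY}, but by Theorem~\ref{thm:upper} its value does not affect the exponent.

\subsubsection*{Outline of construction}

We keep three ingredients from~\cite{MY}: Helly's property supplies the points of the net, $B$ is approximated by a finite subfamily, and $\mu$ is conditioned so as to raise the measure of the set $c$ that we want to pierce. In~\cite{MY}, a conditioning step branches into about $(1/\eps)^v$ cases and gains a factor of $1+1/(2h)$. Our steps branch into about $2^{dj}$ cases and gain a factor of about $2^j$.

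These steps come from chaining, a standard device in the theory of empirical processes (see Dudley~\cite{Dudley}). We approximate $B$ at each scale $2^{-j}$ with $j\ge s$, and call the symmetric difference of two consecutive approximations of a set a \emph{link}. At scale $j$ there are about $2^{dj}$ links, each of measure at most $2^{-j}$. If some link holds a noticeable share of $c$, we condition on that link. It does not matter that links are not convex.

If no link does, then the coarsest approximation of $B$ is accurate for $\mu$ conditioned on $c$ as well. All such sets $c$ can be pierced by $2^{O(s)}$ points, however small their measure is. The constant in $O(s)$ depends on $h$, but it is harmless when $s$ is a small multiple of $\log(1/\eps)$.

\subsection{Lower bound}\label{sec:lbintro}

\begin{theorem}\label{thm:lower}
Let $d\ge1$ be an integer, let $q$ be a prime power, and let $(X,C)$ be the space of Example 2.
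\begin{enumerate}
\item Its Radon number is at most $2d+2$, and its family $B$ of half-spaces satisfies $\pi_B(m)\le2^{d+2}m^d$ for all $m\ge 1$.
\item For every $\eps>0$, every weak $\eps$-net for $C$ over the uniform distribution on the one-dimensional subspaces has more than $(1-\eps q)q^d-1$ points.
\end{enumerate}
\end{theorem}

To deduce item 2 of Theorem~\ref{thm:main}, take $d=\lfloor r/2\rfloor-1$, and let $q$ be the largest power of two with $q\le1/(2\eps)$. Then $q\ge\max\{2,1/(4\eps)\}$. A net has more than $q^d/2-1$ points, and hence at least $q^d/2$, since $q^d/2$ is an integer.

The bounds in item 1 of Theorem~\ref{thm:lower} do not depend on $q$, and by Lemma~\ref{lem:radon} the Helly number is at most $2d+1$. Thus \emph{the exponent $d$ in Theorem~\ref{thm:upper} is optimal for every integer $d\ge1$}, already for the half-spaces of finite separable spaces.

The sets that are hard to pierce are hyperplanes from which some subspaces have been deleted. A large subspace is costly to delete but lies in few hyperplanes, and a small one lies in many hyperplanes but is cheap to delete. The same trade-off, between the points on a flat and the hyperplanes through it, drives the Euclidean bound of~\cite{BBZ}. There a quadratic lift of a grid is needed, which accounts for the square root in the exponent. In Example 2 the Radon number stays linear in $d$.

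\section{Proof of upper bound}\label{sec:ub}

Fix $B,d,h,\kappa$ as in Theorem~\ref{thm:upper}, with $B\ne\emptyset$ (otherwise one point suffices). All constants in this section depend only on $d,h,\kappa$. The VC dimension of $B$ is at most a constant $v$, because a shattered set of size $m\geq 1$ forces $2^m\le\kappa m^d$. We write $\mu|_c$ for $\mu$ conditioned on $c$.

We use three classical facts about a finite family $A\subseteq 2^X$ of VC dimension at most $v$.
\begin{itemize}
\item (Sauer--Shelah~\cite{Sauer,Shelah}.) $\pi_A(m)\le\sum_{i\le v}\binom mi\le(m+1)^v$.
\item (Assouad~\cite{Assouad}.) The dual family $\bigl\{\{a\in A:x\in a\}:x\in X\bigr\}$ has VC dimension less than $2^{v+1}$.
\item (Vapnik--Chervonenkis~\cite{VC}.) For every $\eta>0$ there is $m=m(v,\eta)$ such that for every distribution $\nu$ there are $y_1,\dots,y_m\in X$ with $\bigl|\nu(a)-\frac1m|\{i:y_i\in a\}|\bigr|\le\eta$ for all $a\in A$.
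\end{itemize}

The first lemma is the way Helly's property is used in~\cite{MY}. The second is Dudley's packing bound~\cite{Dudley}; we do not need Haussler's sharper version~\cite{Haussler}.

\begin{lemma}\label{lem:center}
For every distribution $\nu$ there is a point $x(\nu)\in X$ that lies in all $b\in B$ with $\nu(b)>1-1/h$.
\end{lemma}

\begin{proof}
Any $h$ such sets have an intersection of positive measure. By the Helly property any finitely many of them intersect, and by compactness all of them do.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a constant $M\ge1$ such that for every distribution $\mu$ and every integer $j\ge1$ there are a family $A_j\subseteq B$ of size at most $N_j:=M(j2^j)^d$ and a map $\phi_j:B\to A_j$ with $\mu(b\,\Delta\,\phi_j(b))\le2^{-j}$ for all $b\in B$.
\end{lemma}

\begin{proof}
Suppose that $N\ge2$ members of $B$ have pairwise symmetric differences of measure more than $2^{-j}$. Draw $\lceil2^{j+1}\ln N\rceil\le2^{j+2}\ln N$ independent points from $\mu$. Each symmetric difference is missed with probability at most $N^{-2}$, so with positive probability the $N$ sets have distinct traces on the sample. Hence
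\[
N\le\kappa(2^{j+2}\ln N)^d.
\]
Using $\ln N\le2dN^{1/(2d)}$ on the right gives $\ln N=O(j)$, and substituting this back gives $N=O((j2^j)^d)$. Let $A_j$ be a maximal family of this kind. The map $\phi_j$ exists by maximality.
\end{proof}

\subsubsection*{Piercing the tame sets}

Let $\mu$ be a distribution, let $A\subseteq B$ be finite, and let $\psi:B\to A$ be any map. A set $c\in B^\cap$ with $\mu(c)>0$ is \emph{tame} for $\psi$ if
\[
\mu|_c\bigl(b\,\Delta\,\psi(b)\bigr)\le\frac1{4h}\qquad\text{for all }b\in B.
\]

\begin{lemma}\label{lem:tame}
There is a constant $t\ge1$ such that, for all $\mu$, $A$ and $\psi$, some set of at most $(|A|+1)^t$ points meets all tame sets.
\end{lemma}

\begin{proof}
Call $\{a\in A:x\in a\}$ the \emph{type} of the point $x$. By Assouad's bound and the Sauer--Shelah lemma, there are at most $(|A|+1)^{2^{v+1}}$ types.

Let $m=m(v,1/(8h))$. For each tame $c$, fix points $y_1,\dots,y_m$ that approximate $\mu|_c$ on $A$ to within $1/(8h)$, and call the sequence of their types the \emph{signature} of $c$. There are at most $(|A|+1)^t$ signatures, where $t=m2^{v+1}$. If $c$ and $c'$ have the same signature, then
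\begin{equation}\label{eq:sig}
\bigl|\mu|_c(a)-\mu|_{c'}(a)\bigr|\le\frac1{4h}\qquad\text{for all }a\in A.
\end{equation}

For every signature that occurs, choose one tame set $c'$ with that signature, and take the point $x(\mu|_{c'})$ from Lemma~\ref{lem:center}. We check that this point lies in every tame $c$ with the same signature. Let $b\in B$ contain $c$, so that $\mu|_c(b)=1$. Then
\begin{align*}
\mu|_{c'}(b)&\ge\mu|_{c'}(\psi(b))-\tfrac1{4h}\tag{$c'$ is tame}\\
&\ge\mu|_c(\psi(b))-\tfrac2{4h}\tag{by \eqref{eq:sig}}\\
&\ge\mu|_c(b)-\tfrac3{4h}\tag{$c$ is tame}\\
&>1-\tfrac1h.
\end{align*}
So $x(\mu|_{c'})\in b$. Since $c$ is the intersection of all such $b$, we get $x(\mu|_{c'})\in c$.
\end{proof}

\subsubsection*{The recursion}

Let $\beta(\eps)$ be the least number, possibly infinite, such that $B^\cap$ has weak $\eps$-nets of size $\beta(\eps)$. This is a non-increasing function of $\eps\in(0,1]$.

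\begin{lemma}\label{lem:rec}
Let $0<\eps\le1$, let $J=\lceil\log(8h/\eps)\rceil$, and put $\eps_j=2^j\eps/(8hJ)$. For every integer $s$ with $1\le s\le J$,
\[
\beta(\eps)\le(N_s+1)^t+\sum_{j=s}^{J-1}N_{j+1}\,\beta(\eps_j).
\]
\end{lemma}

\begin{proof}
Note that $\eps_j<1$ for $j\le J-1$. Fix a distribution $\mu$, and take $A_j$ and $\phi_j$ from Lemma~\ref{lem:cover}. For $s\le j<J$, the \emph{links at scale $j$} are the sets
\[
a\,\Delta\,\phi_j(a),\qquad a\in A_{j+1}.
\]
There are at most $N_{j+1}$ of them, and each has $\mu$-measure at most $2^{-j}$. Define
\[
\psi=\phi_s\circ\phi_{s+1}\circ\dots\circ\phi_J:B\to A_s.
\]

Let $S$ be the union of the following sets: the set given by Lemma~\ref{lem:tame} for $\psi$; and, for each $s\le j<J$ and each link $D$ at scale $j$ with $\mu(D)>0$, a smallest weak $\eps_j$-net for $B^\cap$ over $\mu|_D$. The size of $S$ is at most the stated bound. Let $c\in B^\cap$ have $\mu(c)\ge\eps$. We show that $S$ meets $c$.

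\medskip\noindent
\underline{Some link $D$ has $\mu|_c(D)\ge1/(8hJ)$:}
Let $j$ be the scale of $D$. Then $\mu(D)>0$ and
\[
\mu|_D(c)=\frac{\mu(c)\,\mu|_c(D)}{\mu(D)}\ge\frac{2^j\eps}{8hJ}=\eps_j.
\]
So the net chosen for $D$ meets $c$.

\medskip\noindent
\underline{Every link $D$ has $\mu|_c(D)<1/(8hJ)$:}
Let $b\in B$. Put $a_J=\phi_J(b)$, and $a_j=\phi_j(a_{j+1})$ for $j=J-1,\dots,s$. Then $a_s=\psi(b)$, each $a_{j+1}\,\Delta\,a_j$ is a link, and
\[
b\,\Delta\,\psi(b)\subseteq(b\,\Delta\,a_J)\cup\bigcup_{j=s}^{J-1}(a_{j+1}\,\Delta\,a_j).
\]
Since $\mu|_c(b\,\Delta\,a_J)\le2^{-J}/\eps\le1/(8h)$, it follows that
\[
\mu|_c\bigl(b\,\Delta\,\psi(b)\bigr)\le\frac1{8h}+\frac{J-s}{8hJ}\le\frac1{4h}.
\]
So $c$ is tame, and $S$ meets it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:rec} with $s=J$ gives $\beta(\eps)\le(N_J+1)^t$. Therefore
\[
F(L)=\sup\bigl\{\eps^d\beta(\eps):2^{-L}\le\eps\le1\bigr\}
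\]
is bounded in terms of $L,d,h,\kappa$. The function $F$ is non-decreasing and at least $1$.

Let $\eps=2^{-L}$ with $L\ge L_0$, where $L_0\ge2$ is a sufficiently large constant. Apply Lemma~\ref{lem:rec} with $s=\lfloor L/(2t)\rfloor$, and put $\theta=1-1/(4t)$. As $J=L+O(1)$, we may choose $L_0$ so that
\[
1\le s\le J,\qquad N_s+1\le2^{2ds},\qquad 8hJ\le2^{s-L/(4t)}.
\]
The second inequality gives $(N_s+1)^t\le\eps^{-d}$. The third gives $\eps_j\ge2^{-\theta L}$ for all $j\ge s$. Hence, for $s\le j<J$,
\[
\eps^dN_{j+1}\beta(\eps_j)\le M(J2^{j+1})^d\Bigl(\frac{\eps}{\eps_j}\Bigr)^dF(\theta L)=M(16hJ^2)^dF(\theta L).
\]
Summing over $j$, and enlarging $L_0$ if necessary,
\[
\eps^d\beta(\eps)\le1+MJ(16hJ^2)^dF(\theta L)\le L^{2d+2}F(\theta L).
\]
The right side is non-decreasing in $L$, so
\[
F(L)\le\max\bigl\{F(L_0),\,L^{2d+2}F(\theta L)\bigr\}\qquad\text{for all }L\ge L_0.
\]
Since $\theta^k\le e^{-k/(4t)}$, at most $\lceil4t\ln L\rceil$ applications of this inequality bring the argument below $L_0$. Thus, for $L\ge L_0$,
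\[
F(L)\le F(L_0)\,L^{(2d+2)\lceil4t\ln L\rceil}.
\]
For $L<L_0$ we have $F(L)\le F(L_0)$. In both cases $F(L)\le2^{K(\log(L+2))^2}$ for a suitable constant $K$, and $L+2=\log(4/\eps)$.
\end{proof}

\section{Proof of lower bound}\label{sec:lb}

Let $V$, $X$, $C$ and $b_U$ be as in Example 2. For $Y\subseteq X$, write $\Sigma Y$ for the sum of the subspaces in $Y$. The first claim is all we need to know about convex hulls.

\begin{claim}\label{cl:hull}
If $y\in Y\subseteq X$ and $W$ is a subspace with $y\subseteq W\subseteq\Sigma Y$, then $W\in\conv(Y)$.
\end{claim}

\begin{proof}
It suffices to show that every generator containing $Y$ contains $W$. If $Y\subseteq b_U$, then $W\subseteq\Sigma Y\subseteq U$, so $W\in b_U$. If $Y\subseteq X\setminus b_U$, then $y\not\subseteq U$, so $W\not\subseteq U$ and $W\in X\setminus b_U$.
\end{proof}

\begin{claim}\label{cl:radon}
The Radon number of $(X,C)$ is at most $2d+2$.
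\end{claim}

\begin{proof}
Call $Z\subseteq X$ \emph{irredundant} if no member of $Z$ is contained in the sum of the others. Adding the members of such a $Z$ one at a time raises the dimension at each step, so $\dim\Sigma Z\ge|Z|$.

Let $Y\subseteq X$ have size $2d+2$, and let $Z\subseteq Y$ be minimal with $\Sigma Z=\Sigma Y$. Then $Z$ is irredundant, so $|Z|\le d+1$, and $R=Y\setminus Z$ has at least $d+1\ge2$ members.

If $R$ is irredundant, then $\Sigma R=V$, and so $\Sigma Z=V$ too. By Claim~\ref{cl:hull}, $V\in\conv(Z)\cap\conv(R)$.

Otherwise some $y\in R$ is contained in $W=\Sigma(R\setminus\{y\})$. Claim~\ref{cl:hull} gives $W\in\conv(R\setminus\{y\})$. Since $y\subseteq W\subseteq\Sigma Z$, it also gives $W\in\conv(Z\cup\{y\})$.
\end{proof}

\begin{claim}\label{cl:shatter}
The family $B$ of half-spaces of $(X,C)$ consists of the sets $b_U$ and their complements, and $\pi_B(m)\le2^{d+2}m^d$ for all $m\geq 1$.
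\end{claim}

\begin{proof}
Let $c$ be a half-space. Passing to the complement if necessary, assume that $V\notin c$. If $c$ is empty, then $c=b_{\{0\}}$. Otherwise let $U=\Sigma c$. Then $c\subseteq b_U$, and $U\in c$ by Claim~\ref{cl:hull}. If some $W\in b_U$ were outside $c$, the same claim would give $U\in\conv(\{W,V\})\subseteq X\setminus c$, a contradiction. So $c=b_U$.

Now let $|Y|\le m$ and $U\ne V$. The sum $U'$ of the members of $b_U\cap Y$ has dimension at most $d$, so it is the sum of at most $d$ members of $Y$. Moreover, $b_{U'}\cap Y=b_U\cap Y$. Counting $b_V$ and the complements as well, we get $\pi_B(m)\le2\bigl((m+1)^d+1\bigr)\le2^{d+2}m^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Item 1 is Claims~\ref{cl:radon} and~\ref{cl:shatter}. For item 2, let $\mu$ be uniform on the one-dimensional subspaces, and let $S\subseteq X$ be a weak $\eps$-net over $\mu$. For a $d$-dimensional subspace $H$ of $V$, define
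\[
c_H=b_H\setminus\bigcup_{W\in S,\ W\subseteq H}b_W.
\]
This set is convex. It is disjoint from $S$, because $W\in b_W$ for every $W\in X$. Hence $\mu(c_H)<\eps$ for all $H$.

Choose $H$ uniformly at random, and write $Q=q^{d+1}-1$. A subspace $W$ of dimension $k$ satisfies
\begin{equation}\label{eq:count}
\mu(b_W)\cdot\Pr[W\subseteq H]\le\frac{q^k-1}{Q}\cdot\frac{q^{d+1-k}-1}{Q}\le\frac1Q.
\end{equation}
Therefore
\[
\eps>\mathbb{E}\,\mu(c_H)\ge\frac{q^d-1}{Q}-\sum_{W\in S}\mu(b_W)\Pr[W\subseteq H]\ge\frac{q^d-1-|S|}{Q}.
\]
Rearranging, $|S|>q^d-1-\eps Q>(1-\eps q)q^d-1$.
\end{proof}

\section{An extension}\label{sec:ext}

The papers~\cite{KS,CHJL} consider finite point sets in spaces that need not be compact. Our upper bound holds in that setting too.

\begin{theorem}\label{thm:ext}
Let $d,h,\kappa\ge1$, let $(X,C)$ be a convexity space in which $C$ has Helly number at most $h$, and let $B\subseteq C$ satisfy $\pi_B(m)\le\kappa m^d$ for all $m\ge1$. Then the bound of Theorem~\ref{thm:upper} holds for $B^\cap$ over every finitely supported distribution. In particular, for such distributions, item 1 of Theorem~\ref{thm:main} holds without compactness.
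\end{theorem}

\begin{proof}
Conditioning preserves finite support, so the argument of Section~\ref{sec:ub} can be run with finitely supported distributions only. Compactness was used only in Lemma~\ref{lem:center}, which we now prove as in~\cite{CHJL}. Let $\nu$ have finite support $P$. The sets $\conv(Z)$, for $Z\subseteq P$ with $\nu(Z)>1-1/h$, form a finite family of convex sets in which any $h$ members intersect. So they have a common point. Every $b\in B$ with $\nu(b)>1-1/h$ contains one of these sets, namely $\conv(b\cap P)$, and hence contains that point. The last assertion follows from Lemma~\ref{lem:radon}.
\end{proof}

\begin{corollary}\label{cor:lattice}
For fixed $d$ and every finite nonempty $P\subseteq\Z^d$, there is a set of at most $(1/\eps)^{d+o(1)}$ lattice points that meets every convex set containing at least $\eps|P|$ points of $P$. The $o(1)$ term tends to $0$ with $\eps$, uniformly in $P$.
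\end{corollary}

\begin{proof}
The space of Example 1 has Helly number $2^d$ by Doignon's theorem~\cite{Doignon}. Let $B$ consist of the intersections of $\Z^d$ with closed Euclidean half-spaces, so that $\pi_B(m)=O_d(m^d)$. It suffices to pierce polytopes with vertices in $P$, and the set of lattice points of such a polytope belongs to $B^\cap$. Now apply Theorem~\ref{thm:ext} to the uniform distribution on $P$.
\end{proof}

\section{Future research}\label{sec:future}

The main question left open is the factor of two between the exponents $\lfloor r/2\rfloor-1$ and $r-2$. The nets for Example 2 cannot be made to close this gap, since Theorem~\ref{thm:upper} gives that space the exponent $d+o(1)$. On the other side, an upper exponent of $r/2+O(1)$ would improve the known bounds for $\R^d$ in all large dimensions.

A second question concerns lower-order terms. Can the factor $2^{K(\log\log(4/\eps))^2}$ be replaced by a power of $\log(1/\eps)$? Is there a bound of the form $(r/\eps)^{O(r)}$ that holds for all $r$ and $\eps$?

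Finally, our construction depends on half-spaces. For convexity spaces that are not separable, we do not know whether the exponent of Holmsen and Lee can be made polynomial in $r$.

\appendix

\section{Radon, Helly and the shatter function}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:radon}]
The bound on the Helly number is due to Levi~\cite{Levi}; a short proof is given in~\cite[Appendix A]{MY}.

For the shatter function, let $Y\subseteq X$ have $m\ge1$ points, and fix $y\in Y$. Let $B_y$ be the family of half-spaces that avoid $y$. Since $B$ is closed under complements, it has exactly twice as many traces on $Y$ as $B_y$ has on $Y\setminus\{y\}$.

Suppose that $B_y$ shatters a set $Z\subseteq Y\setminus\{y\}$ of size $r-1$. In any partition of $Z\cup\{y\}$ into two parts, the part that avoids $y$ is the trace of some $b\in B_y$. The two parts then lie in the disjoint convex sets $b$ and $X\setminus b$, so their hulls are disjoint. This contradicts the bound on the Radon number.

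The traces of $B_y$ on $Y\setminus\{y\}$ therefore have VC dimension at most $r-2$. By the Sauer--Shelah lemma, there are at most $m^{r-2}$ of them.
\end{proof}

\end{document}
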